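\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cod}{\operatorname{cod}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\tO}{\widetilde O}
\newcommand{\EE}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}

\title{The complexity of rank correlation matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper concerns the exact computation of all rank correlations between $d$ variables observed $n$ times. Spearman's matrix is a single matrix product, whereas Kendall's matrix is computed pair by pair, in time about $nd^2$. We show that for $d=n^\delta$, $0<\delta\le1/2$, any polynomial improvement on $nd^2$ would refute the Yuster--Zwick conjecture on four-cycle detection, and also the sparse triangle conjecture for graphs of degree at most the square root of their order. The same holds for every rank U-statistic that is consistent against all forms of dependence. Under either conjecture, this determines the optimal exponent for the matrices of Kendall, Hoeffding, Blum--Kiefer--Rosenblatt and Bergsma--Dassios in this range. As a case study, we prove that computing just the sum of the entries of Kendall's matrix is equivalent to counting four-cycles in bipartite graphs with a degree bound on one side.
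\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Background}

This paper concerns the time needed to compute a matrix of rank correlations. We begin by recalling the statistics involved. A sample of $n$ observations on $d$ continuous variables induces $d$ \emph{rankings}, that is, linear orders, $\pi_1,\dots,\pi_d$ of the same $n$ items. Put $s_\pi(a,b)=1$ if $a<_\pi b$, and $s_\pi(a,b)=-1$ if $b<_\pi a$. Up to the factor $\binom n2$, Kendall's tau is
\begin{equation}\label{eq:kendall}
K(\pi,\sigma)=\sum_{\{a,b\}}s_\pi(a,b)\,s_\sigma(a,b).
\end{equation}
The matrix $\mathbf K=(K(\pi_i,\pi_j))_{i,j\le d}$ is the usual input to high-dimensional Gaussian copula methods \cite{LHYLW,XZ}. It is also the Gram matrix of the Kendall kernel \cite{JV}.

More generally, let $\Omega_k$ be the set of rankings of $[k]=\{1,\dots,k\}$. A \emph{kernel of order $k$} is a function $h:\Omega_k\times\Omega_k\to\mathbb Q$ that is unchanged when both arguments are relabeled by the same permutation. It defines the rank U-statistic
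\[
U_h(\pi,\sigma)=\sum_{|J|=k}h(\pi|_J,\sigma|_J),
\]
where $J$ runs over sets of $k$ items, and the matrix $\mathbf U_h=(U_h(\pi_i,\pi_j))_{i,j\le d}$. For a bivariate copula $C$, let $\theta_h(C)$ be the expectation of $h$ on the two rankings of $k$ independent draws from $C$. Let $\Pi$ be the independence copula.

\begin{definition}
The kernel $h$ is \emph{consistent} if $\theta_h(C)\ne\theta_h(\Pi)$ for every copula $C\neq\Pi$ with a polynomial density.
\end{definition}

This is weaker than the usual requirement, which covers all absolutely continuous laws. Hoeffding's $D$ \cite{Hoeffding}, the Blum--Kiefer--Rosenblatt $R$ \cite{BKR} and the Bergsma--Dassios $\tau^*$ \cite{BD} have consistent kernels. Their matrices are used to test independence in high dimensions; see \cite{DHS} for the kernels and the tests.

\subsection{Limitation of the existing results}

Knight \cite{Knight} showed in 1966 how to evaluate \eqref{eq:kendall} in time $O(n\log n)$. The same bound is known for $D$, $R$ and $\tau^*$ \cite{EZ,EZL}. Treating each pair of variables separately therefore gives any of the four matrices in time $O(nd^2\log n)$.

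For Spearman's matrix one can do much better. It is the product of a $d\times n$ matrix with its transpose, so for $d=n^\delta\le n$ it takes time $nd^{\omega-1+o(1)}$. Here $\omega<2.38$ is the exponent of matrix multiplication; a recent preprint \cite{OpenAI} gives $\omega\le9/4$. Kendall's matrix is also a Gram matrix, but of vectors of length $\binom n2$, and writing these down already takes time of order $n^2d\ge nd^2$.

This gap is a recognized obstacle in practice. It has been addressed by parallel hardware \cite{LPGA,Nagler} and by imposing structure on the matrix \cite{SD}. To our knowledge, for $d\le n$ there has been neither a polynomial improvement on $nd^2$ nor evidence that none exists. Embedding a matrix product in $\mathbf K$ would not give such evidence, because the resulting bound could not exceed the cost of Spearman's matrix.

The closest hardness results concern other problems. Duraj, Kleiner, Polak and Vassilevska Williams \cite{DKPV} relate triangle counting to counting inversions in many ranges of one sequence. Dudek and Gawrychowski \cite{DG} show that counting all patterns of length four in one permutation is equivalent to counting four-cycles. Their result gives no bound for the four statistics above, which take almost linear time for one pair of variables. Sornat, Vassilevska Williams and Xu \cite{SVX} study the $n\times n$ matrix of majority margins between items, rather than the $d\times d$ matrix between rankings.

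\subsection{Proposed approach}

We show that, for $n\ge d^2$, the pairs of variables cannot share a polynomial fraction of the work unless two well-studied graph problems have faster algorithms.

The starting point is an identity for Kendall's tau. Let $A$ and $B$ be disjoint sets of size $N$. A \emph{labeling} is a map $\ell:A\cup B\to[2N]$. The number of \emph{collisions} of two labelings $\ell,m$ is
\[
Q(\ell,m)=\#\{(a,b)\in A\times B:\ \ell(a)=\ell(b),\ m(a)=m(b)\}.
\]
Let $\pi^+(\ell)$ rank the items by label, with the items of $A$ before those of $B$ inside each label. Let $\pi^-(\ell)$ do the same with $B$ before $A$. Remaining ties are broken by one fixed ranking.

\begin{theorem}\label{thm:identity}
The function $s_{\pi^+(\ell)}-s_{\pi^-(\ell)}$ vanishes on pairs within $A$ and on pairs within $B$, and it equals $2\cdot\ind\{\ell(a)=\ell(b)\}$ at $(a,b)\in A\times B$. Consequently,
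\begin{equation}\label{eq:identity}
\sum_{e,f\in\{\pm1\}}ef\,K\bigl(\pi^e(\ell),\pi^f(m)\bigr)=4\,Q(\ell,m).
\end{equation}
\end{theorem}

\begin{proof}
See Section~\ref{sec:pf1}.
\end{proof}

Writing an equality as a difference of two inequalities is a familiar device; see for instance \cite{DKPV,LUW}. What matters here is that each ranking in \eqref{eq:identity} depends on only one labeling. Thus $4r$ rankings produce $r^2$ collision counts. We will encode a graph on $N$ vertices by about $\sqrt N$ labelings, so that its short cycles become collisions. We call this the graph part of the argument.

A consistent kernel is given to us only through a statistical property, and has no evident identity like \eqref{eq:identity}. We will expand an arbitrary kernel in terms indexed by pairs of forests. Consistency forces a term in which the two forests close a cycle, and any such term can be made to detect collisions. We call this the kernel part.

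\subsection{Outline of the paper}

Section~\ref{sec:summary} states the hardness assumptions and the main result, Theorem~\ref{thm:main}, and ends with a case study. Sections~\ref{sec:graph} and \ref{sec:kernel} develop the graph part and the kernel part. The proofs for Sections~\ref{sec:intro}--\ref{sec:kernel} occupy Sections~\ref{sec:pf1}--\ref{sec:pf4}, in the same order.

\subsection{Conventions and notations}

We use a word RAM with words of logarithmic length, and $d$ is at most polynomial in $n$. The kernel $h$ is fixed, and constants may depend on it. The symbol $\tO$ hides polylogarithmic factors. Algorithms may be randomized, and must return the exact answer with probability at least $2/3$. When we call one polynomially many times, we repeat each call logarithmically often and take the majority, so that all answers are correct with high probability.

Graphs are simple and are given by adjacency lists. In a bipartite graph $H$, we write $\cod_H(a,b)$ for the number of common neighbors of the left vertices $a,b$, and $c_4(H)$ for the number of four-cycles. The reverse of a ranking $\pi$ is $\bar\pi$, so that $s_{\bar\pi}=-s_\pi$.

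\section{Summary of the lower and upper bounds}\label{sec:summary}

\subsection{Collection of assumptions}

Either of the following assumptions suffices for our main conclusion.

\begin{assumption}[Four-cycles]\label{ass:c4}
For no $\varepsilon>0$ can one decide in time $O(N^{2-\varepsilon})$ whether a graph on $N$ vertices contains a four-cycle.
\end{assumption}

\begin{assumption}[Sparse triangles]\label{ass:tri}
For no $\varepsilon>0$ can one decide in time $O(N^{2-\varepsilon})$ whether a graph on $N$ vertices with maximum degree at most $\sqrt N$ contains a triangle.
\end{assumption}

Both problems can be solved in time $O(N^2)$. The first assumption is a conjecture of Yuster and Zwick \cite{YZ}. The second is the degree-bounded form of the conjecture that finding a triangle among $M$ edges takes time $M^{4/3-o(1)}$; see \cite{ABKZ,PW}. The 3SUM, APSP and hyperclique hypotheses were recently refuted \cite{AV,ALPPW}, and we use none of them. We know of no refutation of either assumption above. Our theorems are stated as reductions, so they hold in any case.

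\subsection{The lower bound, and discussion}

Fix $0<\varepsilon\le\delta\le1/2$. We call an algorithm \emph{$(\delta,\varepsilon)$-fast} if it handles every input with $n$ observations and $d\le n^\delta$ variables in time $O(n^{1+2\delta-\varepsilon})$.

\begin{theorem}\label{thm:main}
Let $h$ be Kendall's kernel or any consistent kernel. If there is a $(\delta,\varepsilon)$-fast algorithm for $\mathbf U_h$, then the problems in Assumptions~\ref{ass:c4} and \ref{ass:tri} can both be solved in time $\tO(N^{2-\varepsilon})$.
\end{theorem}

\begin{proof}
See Section~\ref{sec:pfmain}.
\end{proof}

\begin{corollary}\label{cor:tight}
Suppose that Assumption~\ref{ass:c4} or Assumption~\ref{ass:tri} holds, and let $d=\lfloor n^\delta\rfloor$ with $0<\delta\le1/2$. For each of Kendall's tau, $D$, $R$ and $\tau^*$, the matrix can be computed in time $\tO(nd^2)$, but not in time $O(nd^{2-\eta})$ for any $\eta>0$.
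\end{corollary}

\begin{proof}
The upper bound uses the $O(n\log n)$ algorithms of \cite{Knight,EZ,EZL} on every pair. An input with fewer variables can be padded with repeated variables, so the lower bound follows from Theorem~\ref{thm:main} with $\varepsilon=\delta\min\{\eta,1\}$.
\end{proof}

Thus, under either assumption, Kendall's matrix is polynomially more expensive than Spearman's, and no progress on $\omega$ can close the gap. Nor can a different choice of kernel give a consistent rank U-statistic whose matrix is as cheap as Spearman's.

Two other popular measures are not rank U-statistics: the sample distance covariance \cite{SRB} and Chatterjee's $\xi$ \cite{Chatterjee}. Each takes time $O(n\log n)$ per pair \cite{HS,Chatterjee}. The next result shows that these bounds, too, give the best exponent for the matrix under Assumption~\ref{ass:tri}.

\begin{proposition}\label{prop:other}
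The conclusion of Theorem~\ref{thm:main} also follows from a $(\delta,\varepsilon)$-fast algorithm for the matrix of squared distance covariances of integer data of size $O(n)$. Its conclusion on triangles follows from a $(\delta,\varepsilon)$-fast algorithm for the matrix of Chatterjee's $\xi$.
\end{proposition}

\begin{proof}
See Section~\ref{sec:pfother}.
\end{proof}

These results have two limits. First, they concern exact values on worst-case inputs. All normalized entries of $\mathbf K$ can be approximated within $O(n^{-1/2})$ by sampling $O(n\log d)$ pairs of items and taking one matrix product. Second, we do not determine the complexity of the full matrix when $d$ is polynomially larger than $\sqrt n$.

\subsection{Case study: Kendall's coefficient of agreement}

The coefficient of agreement of Kendall and Babington Smith \cite{KBS} among $d$ rankings is the average of their pairwise taus. It is an affine function of
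\[
S(\pi_1,\dots,\pi_d)=\sum_{i,j}K(\pi_i,\pi_j)=\sum_{\{a,b\}}\Bigl(\sum_i s_{\pi_i}(a,b)\Bigr)^2 .
\]
The corresponding sum for Spearman's coefficient takes time $O(nd)$, since it is a function of the sum of the rank vectors. For Kendall's coefficient, this single number is already hard. Call a bipartite graph an \emph{$(n,d)$-graph} if it has at most $n$ left vertices, each of degree at most $d$.

\begin{theorem}\label{thm:agree}
The reductions in \textup{(a)} and \textup{(b)} take expected time $\tO(nd)$, with no restriction on the relative size of $n$ and $d$ beyond our conventions.
\begin{enumerate}
\item[(a)] Counting the four-cycles of an $(n,d)$-graph reduces to one evaluation of $S$ on $O(d\log^2n)$ rankings of $2n$ items.
\item[(b)] Evaluating $S$ on $d$ rankings of $n$ items reduces to counting the four-cycles of three $(2n,d\lceil\log_2n\rceil)$-graphs.
\item[(c)] The conclusion of Theorem~\ref{thm:main} follows from a $(\delta,\varepsilon)$-fast algorithm for $S$.
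\end{enumerate}
\end{theorem}

\begin{proof}
See Section~\ref{sec:pfagree}.
\end{proof}

Some restriction on $\delta$ is necessary in part (c).

\begin{proposition}\label{prop:matvec}
For any integer vector $w$ with entries of $O(\log n)$ bits, the product $\mathbf Kw$, and hence $S$, can be computed in time
\[
n^{1+o(1)}\,d\,\min\bigl\{d,\ n^{(\omega-1)/2}\bigr\}.
\]
\end{proposition}

\begin{proof}
See Section~\ref{sec:pfmatvec}.
\end{proof}

The proof applies Matou\v{s}ek's bucketing method \cite{Matousek} twice. The first application computes majority margins, as in \cite{SVX}, and the second is its transpose. If $\omega=2$ and one of our assumptions holds, then $\delta=1/2$ is exactly the threshold above which $S$ and $\mathbf Kw$ can be computed polynomially faster than pair by pair.

\section{Detailed study of the graph part}\label{sec:graph}

\subsection{Outline}

We first express common neighborhoods through a short list of labelings. Two such lists then turn short cycles into collisions.

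\subsection{From neighborhoods to labelings}

\begin{lemma}\label{lem:split}
Let $H$ be a bipartite graph with left side $A\cup B$, where $|A|=|B|=N$, and with left degrees at most an integer $\Delta\le N^{O(1)}$. In expected time $\tO(N\Delta)$ one can construct labelings $\ell_1,\dots,\ell_r$ such that
\[
\sum_{i=1}^r\ind\{\ell_i(a)=\ell_i(b)\}=\cod_H(a,b)\qquad\text{for all }a\in A,\ b\in B.
\]
Here $r=O(\Delta\log^2N)$ depends only on $N$ and $\Delta$. Two distinct items receive the same label only when that label represents one of their common neighbors.
\end{lemma}

\begin{proof}
See Section~\ref{sec:pfsplit}.
\end{proof}

\subsection{From cycles to collisions}

\begin{proposition}\label{prop:graph}
Let $G$ be a graph on $N$ vertices. In each case below, the construction takes expected time $\tO(N^{3/2})$ and produces labelings $\ell_1,\dots,\ell_r,m_1,\dots,m_r$ with $r=\tO(\sqrt N)$. Write $T=\sum_{i,j}Q(\ell_i,m_j)$.
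\begin{enumerate}
\item[(a)] If $G$ has maximum degree at most $\sqrt N$, one can arrange that $T$ is six times the number of triangles, and that every $m_j$ is injective on $A$ and injective on $B$.
\item[(b)] For arbitrary $G$, one either finds a four-cycle directly or obtains labelings with the following property. If $G$ has no four-cycle then $T=0$, and otherwise $T>0$ with probability at least $4^{-4}$.
\end{enumerate}
\end{proposition}

\begin{proof}
See Section~\ref{sec:pfgraph}.
\end{proof}

\section{Detailed study of the kernel part}\label{sec:kernel}

\subsection{Outline}

Section~\ref{sec:forest} gives the forest expansion. Section~\ref{sec:cyclic} shows that a consistent kernel has a term containing a cycle. Section~\ref{sec:extract} uses that term to build a replacement for \eqref{eq:identity}.

\subsection{The forest expansion}\label{sec:forest}

An \emph{increasing forest} is a map $p:[k]\to\{0,\dots,k-1\}$ with $p(v)<v$. If $p(v)=0$ then $v$ is a root, and otherwise $p(v)$ is the parent of $v$. For $\alpha\in\Omega_k$ put
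\[
\varphi_p(\alpha)=\prod_{v:\,p(v)\ne0}\ind\{v<_\alpha p(v)\}.
\]
Let $e$ assign a sign $e_v\in\{\pm1\}$ to each non-root $v$, and write $\sgn(e)=\prod_ve_v$. Define $\alpha_{p,e}\in\Omega_k$ by inserting $1,\dots,k$ successively into an empty list. A root goes at the end. A non-root $v$ goes immediately before $p(v)$ if $e_v=1$, and immediately after $p(v)$ if $e_v=-1$. In the vector space of formal linear combinations of rankings, set
\[
u_p=\sum_e\sgn(e)\,\alpha_{p,e}.
\]
Extend $h$ bilinearly to this space and write $c(p,q)=h(u_p,u_q)$.

\begin{lemma}\label{lem:expand}
Every $\alpha\in\Omega_k$ satisfies $\alpha=\sum_p\varphi_p(\alpha)u_p$. Hence
\begin{equation}\label{eq:expand}
h(\alpha,\beta)=\sum_{p,q}c(p,q)\,\varphi_p(\alpha)\,\varphi_q(\beta).
\end{equation}
\end{lemma}

\begin{proof}
See Section~\ref{sec:pfexpand}.
\end{proof}

These objects are classical. The $\varphi_p$ form the Varchenko--Gelfand basis \cite{VG} for the braid arrangement, and the $u_p$ are products of iterated commutators \cite{Reutenauer}. We need nothing about them beyond the lemma.

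\subsection{Consistency forces a cycle}\label{sec:cyclic}

Let $p\cup q$ be the multigraph on $[k]$ containing the edges of both forests. An edge present in both counts as a cycle of length two.

\begin{definition}
The kernel $h$ is \emph{cyclic} if $c(p,q)\ne0$ for some $p,q$ such that $p\cup q$ contains a cycle.
\end{definition}

\begin{proposition}\label{prop:cyclic}
Kendall's kernel is cyclic, and so is every consistent kernel.
\end{proposition}

\begin{proof}
See Section~\ref{sec:pfcyclic}.
\end{proof}

\subsection{Detecting collisions with a cyclic kernel}\label{sec:extract}

Let $Z$ be a disjoint union of classes $Z_1,\dots,Z_k$, and write $Z_I=\bigcup_{v\in I}Z_v$ for $I\subset[k]$. A \emph{transversal} is a tuple $z=(z_1,\dots,z_k)$ with $z_v\in Z_v$. A ranking $\pi$ of $Z$ induces a ranking $\pi|_z\in\Omega_k$.

Let $\lambda$ assign positive integers to the items of $Z$. Define the ranking $\pi(p,e,\lambda)$ by sorting lexicographically, where an item $x\in Z_v$ has the key
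\begin{equation}\label{eq:key}
\bigl(\text{root of $v$ in $p$},\ \ \lambda(x),\ \ \text{position of $v$ in $\alpha_{p,e}$}\bigr).
\end{equation}
Ties, which occur only inside a class, are broken by a fixed ranking.

\begin{lemma}\label{lem:equal}
For every transversal $z$,
\[
\sum_e\sgn(e)\,\pi(p,e,\lambda)|_z=u_p\prod_{v:\,p(v)\ne0}\ind\{\lambda(z_v)=\lambda(z_{p(v)})\}.
\]
\end{lemma}

\begin{proof}
See Section~\ref{sec:pfequal}.
\end{proof}

Thus a signed sum of rankings tests equality of labels, with no dependence on how unequal labels are ordered. Let $W_{p,q}(\lambda,\mu)$ count the transversals on which $\lambda$ is constant along each tree of $p$ and $\mu$ is constant along each tree of $q$.

\begin{lemma}\label{lem:wire}
Suppose that $p\cup q$ contains a cycle. There are classes $Z_1,\dots,Z_k$, each of size $1$, $N$ or $2N$, and maps $\ell\mapsto\lambda_\ell$ and $m\mapsto\mu_m$, computable in time $O(N)$, such that for all labelings $\ell,m$,
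\[
W_{p,q}(\lambda_\ell,\mu_m)>0\quad\Longleftrightarrow\quad Q(\ell,m)>0.
\]
\end{lemma}

\begin{proof}
See Section~\ref{sec:pfwire}.
\end{proof}

\begin{theorem}\label{thm:extract}
Suppose that $c(p,q)\neq0$ and that $p\cup q$ contains a cycle. With the objects of Lemma~\ref{lem:wire}, the quantity
\begin{equation}\label{eq:extract}
\sum_{I\subset[k]}(-1)^{k-|I|}\sum_{e,f}\sgn(e)\sgn(f)\,
U_h\bigl(\pi(p,e,\lambda_\ell)|_{Z_I},\ \pi(q,f,\mu_m)|_{Z_I}\bigr)
\end{equation}
equals $c(p,q)\,W_{p,q}(\lambda_\ell,\mu_m)$. In particular, it is nonzero exactly when $Q(\ell,m)>0$.
\end{theorem}

\begin{proof}
See Section~\ref{sec:pfextract}.
\end{proof}

The plan of isolating one hard term from a linear combination of counts follows the work of Curticapean, Dell and Marx \cite{CDM} on graphs. Our setting adds the requirement that the two rankings be constructed separately.

\section{Proofs for Section~\ref{sec:intro}}\label{sec:pf1}

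\subsection{Proof of Theorem~\ref{thm:identity}}

The rankings $\pi^+(\ell)$ and $\pi^-(\ell)$ agree on two items with different labels, and on two items from the same side. For $a\in A$ and $b\in B$ with the same label, the two signs are $1$ and $-1$. This proves the first claim. Multiplying it by the same statement for $m$ and summing over unordered pairs gives \eqref{eq:identity}. \qed

\section{Proofs for Section~\ref{sec:summary}}\label{sec:pf2}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:pfmain}

We first record a tiling argument. Consider two lists of $\tO(\sqrt N)$ rankings of $n$ items, where $N\le n=O(N)$. Split each list into groups of at most $\lfloor N^\delta/2\rfloor$ rankings, and run a $(\delta,\varepsilon)$-fast algorithm on each union of one group from each list. This yields the statistic for all pairs across the two lists in time
\begin{equation}\label{eq:tile}
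\tO(N^{1-2\delta})\cdot O(N^{1+2\delta-\varepsilon})=\tO(N^{2-\varepsilon}).
\end{equation}

Given a graph, construct the labelings of Proposition~\ref{prop:graph}. By Proposition~\ref{prop:cyclic}, we may fix $p,q$ as in Theorem~\ref{thm:extract}. Form the rankings $\pi(p,e,\lambda_{\ell_i})$ for all $e,i$, and $\pi(q,f,\mu_{m_j})$ for all $f,j$. Each list has at most $2^kr=\tO(\sqrt N)$ members, and they take time $\tO(N^{3/2})$ to construct.

For each $I\subset[k]$, either $|Z_I|\le k$ or $N\le|Z_I|\le2kN$. In the first case, compute all values of $U_h$ on $Z_I$ directly, in time $O(r^2)$. In the second case use \eqref{eq:tile}. We can now evaluate \eqref{eq:extract} for every pair $(\ell_i,m_j)$, and so decide whether $T>0$. This detects a triangle. For four-cycles, a constant number of independent repetitions gives the required success probability. Since $\varepsilon\le1/2$, the total time is $\tO(N^{2-\varepsilon})$. \qed

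\subsection{Proof of Proposition~\ref{prop:other}}\label{sec:pfother}

It suffices to compute the number $T$ of Proposition~\ref{prop:graph} in time $\tO(N^{2-\varepsilon})$.

\subsubsection{Distance covariance}

For a data vector $x$, put $\rho_x(a)=\sum_b|x_a-x_b|$. The squared sample distance covariance is
\begin{equation}\label{eq:dcov}
\frac1{n^2}\sum_{a,b}|x_a-x_b|\,|y_a-y_b|-\frac2{n^3}\sum_a\rho_x(a)\rho_y(a)+\frac1{n^4}\sum_a\rho_x(a)\sum_a\rho_y(a).
\end{equation}
For $t\in\{-1,0,1\}$, let $x^{i,t}$ equal $\ell_i$ on $A$ and $\ell_i+t$ on $B$. Define $y^{j,t}$ from $m_j$ in the same way, and let $(w_{-1},w_0,w_1)=(1,-2,1)$. For an integer $u$ we have $\sum_tw_t|u+t|=2\cdot\ind\{u=0\}$, and also $\sum_tw_t=0$. Summing over ordered pairs from $A\cup B$ therefore gives
\[
\sum_{i,j,t,t'}w_tw_{t'}\sum_{a,b}|x^{i,t}_a-x^{i,t}_b|\,|y^{j,t'}_a-y^{j,t'}_b|=8T.
\]
Tiling gives the corresponding weighted sum of \eqref{eq:dcov}. The contribution of its last two terms depends only on the vectors $\sum_{i,t}w_t\rho_{x^{i,t}}$ and $\sum_{j,t}w_t\rho_{y^{j,t}}$. Sorting and prefix sums give these in time $\tO(Nr)$. Subtracting their contribution yields $T$.

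\subsubsection{Chatterjee's coefficient}

Call two consecutive items of a ranking $\sigma$ a \emph{step}. Let $\Xi(\sigma,\pi)$ be the sum, over the steps of $\sigma$, of the absolute difference of the two ranks in $\pi$. Then $\xi=1-3\Xi/(n^2-1)$.

Use Proposition~\ref{prop:graph}(a), and add new items $t_0,\dots,t_{2N}$ and $g_1,\dots,g_{2N}$. Let $\sigma(m)$ be the list
\[
t_0,\ m^{-1}(1),\ t_1,\ m^{-1}(2),\ \dots,\ m^{-1}(2N),\ t_{2N},\ g_1,\dots,g_{2N}.
\]
Each $m^{-1}(u)$ has at most one item from $A$ and at most one from $B$. For $s,e\in\{\pm1\}$, let $\pi^{s,e}(\ell)$ run through the labels $u$, upwards if $s=1$ and downwards if $s=-1$. Within label $u$, it lists the items of $A$, then $g_u$, then the items of $B$ when $e=1$. When $e=-1$ it moves $g_u$ to just after those items of $B$. The items $t_0,\dots,t_{2N}$ come last, and all remaining ties follow a fixed ranking.

Changing $e$ from $-1$ to $1$ raises the rank of each item of $B$ by one, and fixes the ranks of $A$ and of the $t_u$. Consider the contribution of each step to $\sum_{s,e}e\,\Xi(\sigma(m),\pi^{s,e}(\ell))$.
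\begin{itemize}
\item A step between $a\in A$ and $b\in B$ contributes $2$ if $\ell(a)=\ell(b)$. Otherwise the two values of $s$ give $1$ and $-1$, which cancel.
\item A step between $B$ and some $t_u$ contributes $-2$. The number of these steps depends only on $m$.
\item The steps in the final segment $t_{2N},g_1,\dots,g_{2N}$ contribute an amount depending only on $\ell$.
\item All other steps contribute zero.
\end{itemize}
The sum is thus $2Q(\ell,m)$ plus a function of $\ell$ and a function of $m$, each computable in time $\tO(N)$. Tiling now gives $T$. \qed

\subsection{Proof of Theorem~\ref{thm:agree}}\label{sec:pfagree}

(a) Let $H$ have left side $V$, padded to size $n$, and right side $Y$. Let $A$ and $B$ be copies of $V$ with the same neighborhoods, and apply Lemma~\ref{lem:split}. Evaluate $S$ on the $2r$ rankings $\pi^+(\ell_i)$ and $\overline{\pi^-(\ell_i)}$. By Theorem~\ref{thm:identity}, their signs sum to $2\cod_H(a,b)$ on $A\times B$ and to zero within each side. We have
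\[
c_4(H)=\sum_{\{u,v\}\subset V}\binom{\cod_H(u,v)}2,\qquad
\sum_{\{u,v\}\subset V}\cod_H(u,v)=\sum_{y\in Y}\binom{\deg y}2 .
\]
Hence
\[
S=4\sum_{u,v\in V}\cod_H(u,v)^2=16\,c_4(H)+4\sum_{v\in V}(\deg v)^2+8\sum_{y\in Y}\binom{\deg y}2,
\]
which determines $c_4(H)$.

(b) We use a dyadic decomposition, as in \cite{DG,DKPV}. Write the ranks $0,\dots,n-1$ as binary strings of length $\lceil\log_2n\rceil$. Let $A$ and $B$ be copies of the set of items. The right vertices of $H$ are the pairs $(i,u)$, where $i\le d$ and $u$ is a shorter binary string. Join $a\in A$ to $(i,u)$ if its rank in $\pi_i$ begins with $u0$. Join $b\in B$ to $(i,u)$ if its rank begins with $u1$. Then $\cod_H(a,b)$ equals $M(a,b)=\#\{i:a<_{\pi_i}b\}$. Counting the four-cycles with one left vertex in each of $A$ and $B$ gives
\[
\gamma:=\sum_{a,b}\binom{M(a,b)}2=c_4(H)-c_4(H-A)-c_4(H-B).
\]
Since $M(a,b)+M(b,a)=d$ for distinct items,
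\[
S=2\sum_{a,b}M(a,b)^2-d^2\binom n2=4\gamma+(2d-d^2)\binom n2 .
\]

(c) Take the labelings of Proposition~\ref{prop:graph}. Let $\mathcal A$ list the rankings $\pi^+(\ell_i)$ and $\overline{\pi^-(\ell_i)}$, and let $\mathcal B$ be the corresponding list for the $m_j$. By \eqref{eq:identity}, the sum of $K$ over $\mathcal A\times\mathcal B$ is $4T$. For groups $\mathcal A'$ and $\mathcal B'$, the sum of $K$ over $\mathcal A'\times\mathcal B'$ is
\[
\tfrac12\bigl[S(\mathcal A',\mathcal B')-S(\mathcal A')-S(\mathcal B')\bigr].
\]
So $T$ is obtained within the time \eqref{eq:tile}. \qed

\subsection{Proof of Proposition~\ref{prop:matvec}}\label{sec:pfmatvec}

If $d\le n^{(\omega-1)/2}$, use Knight's algorithm on every pair. Otherwise split each ranking into $g=\lceil n^{(3-\omega)/2}\rceil$ intervals of length $O(n/g)$. Define two $n\times dg$ matrices. Column $(i,t)$ of $E$ is the indicator of the $t$th interval of $\pi_i$, and the same column of $F$ is the indicator of all later intervals.

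The matrix $M_w(a,b)=\sum_jw_j\ind\{a<_{\pi_j}b\}$ equals $E\Lambda F^T$ plus the contributions of pairs inside one interval, where $\Lambda$ is diagonal with entry $w_j$ at $(j,t)$. Put $L=M_w-M_w^T$. Then
\[
(\mathbf Kw)_i=\sum_{a<_{\pi_i}b}L(a,b).
\]
The pairs in different intervals of $\pi_i$ contribute the sum over $t$ of the inner products of column $(i,t)$ of $E$ with the same column of $LF$.

In both stages we enumerate the $O(dn^2/g)$ pairs inside intervals. Since $dg\ge n$, each of the two products splits into $O(dg/n)$ products of $n\times n$ matrices. The total time is
\[
O(dn^2/g)+dg\,n^{\omega-1+o(1)}=d\,n^{(\omega+1)/2+o(1)}. \qed
\]

\section{Proofs for Section~\ref{sec:graph}}\label{sec:pf3}

\subsection{Proof of Lemma~\ref{lem:split}}\label{sec:pfsplit}

Color the right vertices independently and uniformly with $\Delta$ colors. Let $L$ be the least integer with $L!\ge4N\Delta$, so that $L=O(\log N)$. A given left vertex has at least $L$ neighbors of a given color with probability at most $\binom\Delta L\Delta^{-L}\le1/L!$. There are $2N\Delta$ choices of vertex and color, so with probability at least $1/2$ this never happens. Repeat until it does not.

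Each left vertex numbers its neighbors of each color. For a color $\kappa$ and $s,t\in[L]$, label $a\in A$ by its $s$th neighbor of color $\kappa$, and label $b\in B$ by its $t$th such neighbor. An item lacking the required neighbor gets a label of its own. Rename the labels so that they lie in $[2N]$.

This gives $r=\Delta L^2$ labelings. A common neighbor of $a$ and $b$ produces equal labels for exactly one triple $(\kappa,s,t)$, and equal labels arise in no other way. \qed

\subsection{Proof of Proposition~\ref{prop:graph}}\label{sec:pfgraph}

In both cases we define bipartite graphs $H_1,H_2$ with left side $A\cup B$ and left degrees at most $\Delta=\lceil2\sqrt N\rceil$. Lemma~\ref{lem:split} gives the $\ell_i$ from $H_1$ and the $m_j$ from $H_2$. Then
\begin{equation}\label{eq:T}
T=\sum_{a\in A}\sum_{b\in B}\cod_{H_1}(a,b)\,\cod_{H_2}(a,b).
\end{equation}

(a) Let $A$, $B$ and the right side of $H_1$ be copies of the vertex set, with adjacency inherited from $G$. The right vertices of $H_2$ are the ordered pairs $(u,v)$ of adjacent vertices. Such a pair is joined to the copy of $u$ in $A$ and to the copy of $v$ in $B$. Thus $\cod_{H_2}$ is the adjacency matrix of $G$, and \eqref{eq:T} counts each triangle six times. Every right vertex of $H_2$ has one neighbor in $A$ and one in $B$, which gives the claimed injectivity.

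(b) We first remove vertices of degree greater than $2\sqrt N$, which we call heavy. The following classical search decides in time $O(N)$ whether a vertex $v$ lies on a four-cycle. Scan the lists of the neighbors of $v$, marking each vertex other than $v$ that appears. Stop when some vertex is marked twice, which happens exactly when there is such a cycle.

Suppose that $t=\lceil\sqrt N\rceil$ heavy vertices pairwise share at most one neighbor. The union of their neighborhoods then has more than $2t\sqrt N-\binom t2\ge N$ vertices, which is impossible. So among any $t$ heavy vertices, one lies on a four-cycle. Run the search from $t$ heavy vertices, or from all of them if there are fewer. If it finds no cycle, then there are fewer than $t$ and none lies on a four-cycle, so we delete them. All this takes time $O(N^{3/2})$.

Now use color-coding \cite{AYZ}. Assign the remaining vertices independently and uniformly to four sets $A,B,Y_1,Y_2$, and pad $A$ and $B$ to size $N$ with isolated vertices. Let $H_s$ consist of the edges between $A\cup B$ and $Y_s$. By \eqref{eq:T}, $T>0$ exactly when some four-cycle visits $A,Y_1,B,Y_2$ in this order. A given four-cycle does so with probability at least $4^{-4}$. \qed

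\section{Proofs for Section~\ref{sec:kernel}}\label{sec:pf4}

\subsection{Proof of Lemma~\ref{lem:expand}}\label{sec:pfexpand}

We use induction on $k$, the case $k=1$ being trivial. Consider the following linear operators on rankings of $[k-1]$. The operator $I_0$ appends $k$ at the end, while $I_w^+$ and $I_w^-$ insert $k$ immediately before and immediately after $w$. If $\alpha'$ is the restriction of $\alpha$ to $[k-1]$, then
\begin{equation}\label{eq:telescope}
\alpha=I_0\alpha'+\sum_{w=1}^{k-1}\ind\{k<_\alpha w\}\,(I_w^+-I_w^-)\alpha'.
\end{equation}
This is clear if $k$ is last in $\alpha$. Otherwise let $w_1,\dots,w_s$ be the items after $k$, in order. The sum telescopes, because $I_{w_1}^+\alpha'=\alpha$, $I_{w_t}^-\alpha'=I_{w_{t+1}}^+\alpha'$ and $I_{w_s}^-\alpha'=I_0\alpha'$.

Substitute $\alpha'=\sum_{p'}\varphi_{p'}(\alpha')u_{p'}$ in \eqref{eq:telescope}. By definition, $I_0u_{p'}=u_p$ when $p$ extends $p'$ by $p(k)=0$, and $(I_w^+-I_w^-)u_{p'}=u_p$ when $p(k)=w$. In each case the coefficient is $\varphi_p(\alpha)$. Bilinearity then gives \eqref{eq:expand}. \qed

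\subsection{Proof of Proposition~\ref{prop:cyclic}}\label{sec:pfcyclic}

For Kendall's kernel take $p(2)=q(2)=1$. Then $u_p=u_q$ is the difference of the two rankings of $[2]$, so $c(p,q)=4$, and $p\cup q$ is a double edge.

Now suppose that $h$ has order $k$ and is not cyclic. Let $P$ be the Legendre polynomial of degree $k$, shifted to $[0,1]$. It satisfies $|P|\le1$ and is orthogonal to every polynomial of degree less than $k$. Hence $1+\zeta P(x)P(y)$ is the density of a copula $C_\zeta$ for $\zeta\in\{0,1\}$, with $C_0=\Pi\ne C_1$. We show that $\theta_h(C_0)=\theta_h(C_1)$, so that $h$ is not consistent.

Let $(X_v,Y_v)$, $v\in[k]$, be independent draws from $C_\zeta$. By \eqref{eq:expand}, it suffices to show that
\begin{equation}\label{eq:treeint}
\EE\Bigl[\prod_{v:\,p(v)\ne0}\ind\{X_v<X_{p(v)}\}\prod_{v:\,q(v)\ne0}\ind\{Y_v<Y_{q(v)}\}\Bigr]
\end{equation}
does not depend on $\zeta$ whenever $p\cup q$ is a forest. The expectation factors over the components of $p\cup q$. Root each component arbitrarily and integrate from the leaves.

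We claim that integrating out the subtree at a non-root $v$, including the edge above $v$, gives a polynomial in one coordinate of the vertex above $v$. Moreover, this polynomial does not depend on $\zeta$, and its degree is at most the size of the subtree.

By induction, the children of $v$ contribute a product $F(x)G(y)$ of polynomials that do not depend on $\zeta$. Here $\deg F+\deg G$ is less than the size of the subtree, and so less than $k$. If the edge above $v$ belongs to $p$, the integral is
\[
\int_J\int_0^1F(x)G(y)\bigl(1+\zeta P(x)P(y)\bigr)\,dy\,dx=\int_JF(x)\,dx\int_0^1G(y)\,dy,
\]
where $J$ is $[0,x']$ or $[x',1]$ and $x'$ is the first coordinate of the vertex above $v$. The equality holds because $\int_0^1GP=0$. The result is a polynomial in $x'$ of degree at most $\deg F+1$. An edge of $q$ is treated in the same way, using $\int_0^1FP=0$. This proves the claim. At the root, the same computation with $J=[0,1]$ shows that \eqref{eq:treeint} does not depend on $\zeta$. \qed

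\subsection{Proof of Lemma~\ref{lem:equal}}\label{sec:pfequal}

In $\alpha_{p,e}$ each tree of $p$ occupies an interval, and these intervals are ordered by their roots. If $\lambda(z_v)$ is constant on each tree, then \eqref{eq:key} gives $\pi(p,e,\lambda)|_z=\alpha_{p,e}$, and the sum is $u_p$.

Otherwise, let $v$ be the largest non-root with $\lambda(z_v)\ne\lambda(z_w)$, where $w=p(v)$. For $x\in[v]$, let $J_x$ consist of $x$ and all $u>v$ whose chain of parents first enters $[v]$ at $x$. The insertions after $v$ expand each $x\in[v]$ into the interval $J_x$, whose internal order does not depend on $e_v$. Trees with roots greater than $v$ follow all these intervals.

Just after $v$ is inserted, it is adjacent to $w$. Flipping $e_v$ therefore changes $\alpha_{p,e}$ only by exchanging the adjacent intervals $J_v$ and $J_w$.

By the maximality of $v$, we have $\lambda(z_u)=\lambda(z_v)$ for $u\in J_v$ and $\lambda(z_u)=\lambda(z_w)$ for $u\in J_w$. These two values differ, so every comparison between $J_v$ and $J_w$ is decided by the second entry of \eqref{eq:key}. Thus flipping $e_v$ leaves $\pi(p,e,\lambda)|_z$ unchanged and reverses $\sgn(e)$. The terms cancel in pairs. \qed

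\subsection{Proof of Lemma~\ref{lem:wire}}\label{sec:pfwire}

Let $\Gamma$ be the bipartite multigraph whose vertices are the $t_p$ trees of $p$ and the $t_q$ trees of $q$. Each $v\in[k]$ is an edge of $\Gamma$, joining the two trees that contain it. The multigraphs $\Gamma$ and $p\cup q$ have the same number of components. In each, the number of edges minus the number of vertices is $k-t_p-t_q$. They therefore have the same cycle rank, and $\Gamma$ contains a cycle.

Fix a shortest cycle $\mathcal C$ of $\Gamma$. Choose a tree of $p$ on $\mathcal C$, and let $v_A,v_B$ be the two edges of $\mathcal C$ at this vertex. For an item of $Z_v$, regard $\lambda$ as its label at the $p$-end of the edge $v$, and $\mu$ as its label at the $q$-end. Define the classes as follows.
\begin{enumerate}
\item The class $Z_{v_A}$ is a copy of $A$. The class $Z_{v_B}$ is a copy of $B$, and so is the class of every further edge parallel to $v_B$. On these classes, $\lambda_\ell=\ell$ and $\mu_m=m$.
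\item Any other edge with an end on $\mathcal C$ gets a copy of $[2N]$. Its item $t$ has label $t$ at each end on $\mathcal C$, and label $1$ at an end off $\mathcal C$.
\item An edge with no end on $\mathcal C$ gets one item, with both labels equal to $1$.
\end{enumerate}
Then $\lambda_\ell$ depends only on $\ell$, and $\mu_m$ only on $m$.

A transversal is counted by $W_{p,q}$ when the labels agree at every vertex of $\Gamma$. This is automatic off $\mathcal C$. Once the common labels on $\mathcal C$ are fixed, an edge with at most one end on $\mathcal C$ has exactly one admissible item. Such edges can therefore be ignored.

If $\mathcal C$ has length at least four, then by minimality it has no chords and no parallel edges. Its edges other than $v_A,v_B$ form a path between the $q$-ends of $v_A$ and $v_B$. This path has one admissible choice of items if the labels at its two ends agree, and none otherwise. Hence $W_{p,q}(\lambda_\ell,\mu_m)=Q(\ell,m)$.

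If $\mathcal C$ has length two, let $s\ge2$ be the number of edges between its two vertices. Let $a_{xy}$ and $b_{xy}$ count the items of $A$ and of $B$ with $(\ell,m)=(x,y)$. Then
\[
W_{p,q}(\lambda_\ell,\mu_m)=\sum_{x,y}a_{xy}\,b_{xy}^{\,s-1},\qquad Q(\ell,m)=\sum_{x,y}a_{xy}\,b_{xy},
\]
and one is positive exactly when the other is. \qed

\subsection{Proof of Theorem~\ref{thm:extract}}\label{sec:pfextract}

In the alternating sum over $I$, a set of $k$ items has total coefficient one if it meets every class, and zero otherwise. So \eqref{eq:extract} equals
\[
\sum_z h\Bigl(\sum_e\sgn(e)\,\pi(p,e,\lambda_\ell)|_z,\ \sum_f\sgn(f)\,\pi(q,f,\mu_m)|_z\Bigr),
\]
where $z$ runs over the transversals. By Lemma~\ref{lem:equal}, the summand is $h(u_p,u_q)=c(p,q)$ if $z$ is counted by $W_{p,q}(\lambda_\ell,\mu_m)$, and zero otherwise. Lemma~\ref{lem:wire} gives the last assertion. \qed

\end{document}
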